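\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,widest=iii}

\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\NN}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
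\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Algebraic magnetism for arbitrary algebraic groups]{Algebraic magnetism for arbitrary algebraic groups: Weil restriction along universally closed stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cY$ be an algebraic stack of finite type over a field. We prove that all Weil restrictions along $\cY$ of separated algebraic spaces locally of finite presentation are algebraic spaces if and only if $\cY$ is universally closed. The stack need not be separated, and its stabilizers and the characteristic are arbitrary. It follows that, for any algebraic group $G$, the equivariant morphisms from a $G$-variety $Y$ to every separated $G$-variety form an algebraic space exactly when $[Y/G]$ is universally closed; this holds if $Y$ has finitely many closed orbits. In particular, the Bia\l ynicki-Birula decomposition attached to an irreducible affine monoid exists for all separated targets if and only if the monoid has a unique minimal left ideal. For a nontrivial monoid with zero, we show that the limit morphism is smooth for all smooth varieties if and only if the unit group is linearly reductive. This answers a question of Jelisiejew and Sienkiewicz in the negative.
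\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field, $G$ a group scheme of finite type over $k$ and $Y$ a separated $G$-scheme of finite type. Let $X$ be an algebraic space over a $k$-scheme $S$, with an action of $G_S$. The \emph{attractor} $X^Y$ is the functor sending an $S$-scheme $T$ to the set of $G_T$-equivariant $T$-morphisms $Y_T\to X_T$. For $G=\Gm$ and $Y=\bA^1$ it is Drinfeld's form \cite{Drinfeld} of the Bia\l ynicki-Birula decomposition \cite{BB}. For $G$ diagonalizable and $Y$ the spectrum of the algebra of a finitely generated monoid of characters, it is an attractor of Mayeux's algebraic magnetism \cite{AlgMag,Survey}. For $Y$ an affine monoid with unit group $G$, it is the functor of Jelisiejew and Sienkiewicz \cite{JS1,JS2}. Each of these theories rests on a representability theorem, whose proof uses a torus grading or linear reductivity. We determine all pairs $(G,Y)$ for which such a theorem holds.

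The attractor is a Weil restriction along the stack $[Y/G]$, and the answer is a theorem on Weil restrictions. For a stack $\cY$ over $k$ and a representable morphism $Z\to\cY_S$, let $\Res(Z)$ be the functor of sections of $Z_T\to\cY_T$, for $T$ an $S$-scheme. We prove four results.

\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item (Theorem~\ref{thm:main}.) Let $\cY$ be an algebraic stack of finite type over $k$. Then $\cY\to\Spec(k)$ is universally closed if and only if, for every $k$-scheme $S$ and every $Z\to\cY_S$ which is representable, separated and locally of finite presentation, $\Res(Z)$ is a separated algebraic space locally of finite presentation over $S$.
\item (Theorem~\ref{thm:attractor}, Corollary~\ref{cor:orbits}.) The attractor $X^Y$ is an algebraic space for every separated $X$ locally of finite presentation if and only if $[Y/G]$ is universally closed. This is the case if $Y_{\bar k}$ has finitely many closed orbits, or if $[Y/G]$ has a proper adequate moduli space.
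\item (Theorem~\ref{thm:monoid}, Proposition~\ref{prop:limit}.) Let $M$ be a geometrically integral affine algebraic monoid with unit group $G$. The attractors $X^M$ exist for all such $X$ if and only if $M_{\bar k}$ has a unique minimal left ideal. This includes all monoids with zero and all reductive monoids. For an idempotent $e\in M(k)$ in this ideal, with stabilizer $H\subseteq G$, evaluation at $e$ is an affine morphism $X^M\to X^H$ of finite presentation.
\item (Theorem~\ref{thm:smooth}.) Assume that $k$ is algebraically closed and that $M$ has a zero, different from $1$. The limit morphism $X^M\to X^G$ is smooth for every smooth $G$-variety $X$ if and only if $G$ is linearly reductive. Otherwise it is not even flat, for a suitable action on an affine space.
\end{enumerate}

\subsection*{Earlier work}
Grothendieck constructed $\Res(Z)$ for projective $\cY$, and Artin \cite{Artin} for proper algebraic spaces. Proper stacks were treated by Olsson \cite{Olsson} and by Hall and Rydh \cite{HR}. Beyond the proper case, Alper, Hall and Rydh \cite{AHR} treat sources with a proper good moduli space. Halpern-Leistner and Preygel \cite{HLP} treat \emph{formally proper} sources, which by definition satisfy Grothendieck's existence theorem universally. These results also allow stacks as targets, and flat families as sources.

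Formal properness implies coherence of higher direct images, which implies universal closedness \cite{HLP}. Universal closedness is much weaker. The stack $B\Ga$ is universally closed and not formally proper; the projective line with a doubled point is universally closed and has infinite-dimensional $H^1(\cO)$. A finite union of locally closed universally closed substacks is universally closed, however the pieces are glued. Statement (A) says that over a field, for separated representable targets, the topological condition alone is enough.

For attractors, the case of $\Gm$ is due to Drinfeld \cite{Drinfeld} and Richarz \cite{Richarz}. Diagonalizable groups are treated in \cite{AlgMag,Survey}, and linearly reductive monoids in \cite{JS1}. In \cite[Thm.~1.1]{JS2}, $X^M$ is constructed for noetherian schemes $X$ when $M$ is a \emph{Kempf monoid}: it has a zero which is the limit of a central cocharacter. The question whether $X^M\to X^G$ is smooth for smooth $X$ is raised after \cite[Prop.~1.2]{JS2}. The positive half of (D) is \cite[Thm.~1.5]{JS1}. The negative half is an analogue of the theorem of Fogarty and Norman on fixed points \cite{FN}.

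\subsection*{Method}
We use neither equivariant affine charts nor Tannaka duality. The compactness of Riemann--Zariski spaces gives a weak Chow lemma (Theorem~\ref{thm:models}): there are projective schemes, covered by open subschemes which map to $\cY$, such that the maps agree at the generic point. The maps need not glue, but they suffice for two purposes. They bound the poles of sections of an affine $Z$, which settles the affine case and all deformation-theoretic conditions. They also show that a formal section is generically algebraic, in the spirit of Hironaka and Matsumura's theorem on formal rational functions \cite{HM}. We then descend along a schematically dominant morphism, a device used for homomorphisms of groups by Romagny \cite{Romagny}. Universal closedness finally extends the section over the whole of $\cY$.

\subsection*{Scope}
The base $S$ is an arbitrary $k$-scheme, but $\cY$, $G$ and $Y$ are defined over $k$. The results of \cite{Survey} in mixed characteristic are therefore not recovered. Remark~\ref{rem:sharp} shows that (A) fails for flat families of sources and for non-separated targets. The present text has not been formalized in a proof assistant.

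\section{Conventions}\label{sec:conventions}

Products and tensor products without subscript are over $k$, and $\bar k$ is an algebraic closure. Algebraic spaces and stacks are those of \cite{Stacks}, and stacks of finite type are understood to be quasi-separated. Throughout, $\cY$ is an algebraic stack of finite type over $k$. We fix a smooth surjection $W=\Spec(C)\to\cY$ and an \'etale surjection $W_1=\Spec(C_1)\to W\times_{\cY}W$, with $C$ and $C_1$ finitely generated over $k$.

A \emph{space over $\cY_S$} is a morphism $Z\to\cY_S$ representable by algebraic spaces; adjectives applied to $Z$ refer to this morphism. Given $\Spec(E)\to\cY_S$, we write $Z(E)$ for the set of its lifts to $Z$. We use the following facts.

\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item\label{P:sheaf} Algebraic spaces are fpqc sheaves \cite[Tag~0APL]{Stacks}. If $Z$ is separated and $E\to E'$ is injective, then $Z(E)\to Z(E')$ is injective, since the equalizer of two lifts is a closed subscheme of $\Spec(E)$.
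\item\label{P:limit} An algebraic stack $\mathcal X$ locally of finite presentation over a ring commutes with filtered colimits of algebras \cite[Tag~0CMY]{Stacks}. If $B_2\to B$ is surjective with nilpotent kernel and $B_1\to B$ is arbitrary, then $\mathcal X(B_1\times_BB_2)\simeq\mathcal X(B_1)\times_{\mathcal X(B)}\mathcal X(B_2)$ \cite[Tag~0CXP]{Stacks}.
\item\label{P:bhatt} If $X$ is a quasi-compact quasi-separated algebraic space and $E$ is an $I$-adically complete ring, then $X(E)=\lim X(E/I^n)$ \cite[Thm.~1.1]{Bhatt}.
\item\label{P:nagata} A separated morphism of finite type between noetherian algebraic spaces is an open immersion followed by a proper morphism \cite[Thm.~1.2.1]{CLO}.
\item\label{P:existence} Let $X$ be a proper algebraic space over a complete noetherian local ring $(R,\fm)$. Every compatible system of closed subspaces of the $X_{R/\fm^n}$ comes from a closed subspace of $X$ \cite[Ch.~V, \S6]{Knutson}.
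\end{enumerate}

We use Artin's criterion in the following form. Condition (f) replaces openness of versality.

\begin{theorem}[{\cite[Tags~07Y1, 0CXU]{Stacks}}]\label{thm:artin}
Let $A$ be a finitely generated $k$-algebra and $F$ an fppf sheaf on $A$-schemes. Then $F$ is an algebraic space locally of finite presentation over $A$ if the following conditions hold, all rings being $A$-algebras.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The diagonal of $F$ is representable.
\item $F$ commutes with filtered colimits of rings.
\item $F(B_1\times_BB_2)=F(B_1)\times_{F(B)}F(B_2)$ if $B_2\to B$ is surjective with kernel of square zero.
\item The tangent spaces of $F$ at points with values in finite extensions of $k$ are finite-dimensional.
\item $F(R)\to\lim F(R/\fm^n)$ is surjective for every complete noetherian local ring $(R,\fm)$ with residue field finite over $k$.
\item $F(\lim B_n)\to\lim F(B_n)$ is surjective for every system $(B_n)_{n\geq1}$ whose transition maps $B_m\to B_n$, $m\geq n$, are surjective with kernels of square zero.
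\end{enumerate}
\end{theorem}

\section{Weil restrictions and universally closed stacks}

\subsection{Closed and open conditions}

\begin{definition}
Let $Z$ be a space over $\cY_S$. Its \emph{Weil restriction} $\Res(Z)$ is the functor sending an $S$-scheme $T$ to the set of sections of $Z_T\to\cY_T$.
\end{definition}

By descent, $\Res(Z)$ is an fppf sheaf, and for $T=\Spec(B)$,
\begin{equation}\label{eq:equalizer}
\Res(Z)(B)=\operatorname{Eq}\bigl(Z(C\otimes B)\rightrightarrows Z(C_1\otimes B)\bigr).
\end{equation}
If $Z$ is locally of finite presentation, \eqref{eq:equalizer} and \ref{P:limit} show that $\Res(Z)$ satisfies conditions (b) and (c) of Theorem~\ref{thm:artin}, the functors $C\otimes-$ and $C_1\otimes-$ being exact.

The next lemma is classical; see \cite[Exp.~VIII, \S6]{SGA3}.

\begin{lemma}\label{lem:closed}
Let $D$ and $B$ be $k$-algebras and $J\subseteq D\otimes B$ an ideal. The functor of $B$-algebras $B'$ such that $J$ maps to $0$ in $D\otimes B'$ is a closed subscheme of $\Spec(B)$. In particular, the equality of two sections of a separated algebraic space over $D\otimes B$ is a closed condition on $\Spec(B)$, and the diagonal of $\Res(Z)$ is a closed immersion if $Z$ is separated.
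\end{lemma}

\begin{proof}
The closed subscheme is defined by the coefficients of the elements of $J$ in a $k$-basis of $D$. Apply this to the ideal of the equalizer of two sections; for the last assertion take $D=C$.
\end{proof}

\begin{lemma}\label{lem:test}
The stack $\cY$ is universally closed if $|\cY\times\bA^n|\to|\bA^n|$ is closed for all $n$.
\end{lemma}

\begin{proof}
The hypothesis implies that $|\cY_B|\to|\Spec(B)|$ is closed for $B$ finitely generated. Let $B$ be arbitrary, $\Sigma\subseteq|\cY_B|$ closed, and $s$ a point outside its image. The fibre over $s$ is quasi-compact, so it lies in the image $\mathcal U$ of a quasi-compact open subscheme of $W_B$, with $\mathcal U\cap\Sigma=\emptyset$. This open subscheme descends to a finitely generated $B_0\subseteq B$. Hence $\mathcal U$ is the preimage of an open substack $\mathcal U_0\subseteq\cY_{B_0}$. The points of $\Spec(B_0)$ whose fibre lies in $\mathcal U_0$ form an open set. Its preimage is a neighbourhood of $s$ disjoint from the image of $\Sigma$.
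\end{proof}

\begin{proposition}\label{prop:open}
\begin{enumerate}
\item If $\cY$ is universally closed and $Z'\subseteq Z$ is open, then $\Res(Z')\to\Res(Z)$ is an open immersion.
\item If $\Res(Z)$ is an algebraic space for all $n$ and all open substacks $Z\subseteq\cY\times\bA^n$, then $\cY$ is universally closed.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $s\in\Res(Z)(T)$, the complement of $s^{-1}(Z')$ has closed image in $T$. The complement of this image represents $T\times_{\Res(Z)}\Res(Z')$.

(ii) Let $\Sigma$ be the complement of $Z$. Then $\Res(Z)$ is the functor of morphisms $T\to\bA^n$ whose image avoids $\pr(\Sigma)$. It is formally \'etale over $\bA^n$ and commutes with filtered colimits. Being an algebraic space, it is \'etale over $\bA^n$, so its image $\bA^n\setminus\pr(\Sigma)$ is open. Apply Lemma~\ref{lem:test}.
\end{proof}

\subsection{A criterion}

\begin{proposition}\label{prop:criterion}
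Let $\cY'$ be a universally closed stack of finite type over $\bar k$, and $\cY'\to\cY_{\bar k}$ a morphism whose image meets every nonempty closed subset of $|\cY_{\bar k}|$. Then $\cY$ is universally closed.
\end{proposition}

\begin{proof}
As $\Spec(\bar k)\to\Spec(k)$ is surjective and universally closed, we may assume $k=\bar k$. Let $\Sigma\subseteq|\cY\times\bA^n|$ be closed, with preimage $\Sigma'$ in $|\cY'\times\bA^n|$. The set $\pr(\Sigma')$ is closed and contained in $\pr(\Sigma)$, which is constructible by Chevalley's theorem applied to $W$. By hypothesis the two sets have the same closed points. So they are equal, and Lemma~\ref{lem:test} applies.
\end{proof}

\section{Projective models}

In this section $\cY$ is universally closed.

\begin{definition}\label{def:model}
Let $\Lambda$ be an artinian local $k$-algebra and $\xi\in\cY(\Lambda)$. A \emph{projective model} of $\xi$ consists of:
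\begin{enumerate}
\item an irreducible projective $k$-scheme $P$ with generic local ring $\Lambda$, such that $\cO_P(U)\to\Lambda$ is injective for every nonempty open $U$;
\item a finite cover of $P$ by nonempty affine open subschemes $U_i$;
\item morphisms $f_i\colon U_i\to\cY$, with isomorphisms $f_i|_{\Spec(\Lambda)}\cong\xi$.
\end{enumerate}
\end{definition}

No agreement of the $f_i$ is required away from the generic point.

\begin{lemma}\label{lem:valuation}
Let $\Omega$ be an algebraically closed extension of $k$ and $O\supseteq k$ a valuation ring of $\Omega$. Every $\xi\in\cY(\Omega)$ extends, up to isomorphism, to an object of $\cY(O)$.
\end{lemma}

\begin{proof}
We may assume $O\neq\Omega$. By the valuative criterion \cite[Tag~0CLX]{Stacks}, there are an extension $\Omega'$ of $\Omega$, a valuation ring $O'$ of $\Omega'$ dominating $O$, and $\eta\in\cY(O')$ with $\eta_{\Omega'}\cong\xi_{\Omega'}$. By \ref{P:limit}, we can find a finitely generated $O$-subalgebra $B\subseteq O'$ and $0\neq b\in B$ such that $\eta$ is defined over $B$ and the isomorphism over $(B\otimes_O\Omega)[1/b]$.

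By Robinson's theorem \cite{Robinson}, an algebraically closed field with a nontrivial valuation is existentially closed in every valued extension. The generators of $B$ solve, in $\Omega'$, finitely many polynomial equations over $\Omega$, the conditions of being integral, and the inequation $b\neq0$. Hence there is a solution in $\Omega$, that is, a homomorphism of $O$-algebras $B\to O$ which does not kill $b$. Pull back $\eta$ and the isomorphism along it.
\end{proof}

\begin{proposition}\label{prop:model}
Let $\Lambda_0$ be an artinian local $k$-algebra essentially of finite type and $\xi\in\cY(\Lambda_0)$. There is a finite free local $\Lambda_0$-algebra $\Lambda$ such that $\xi_\Lambda$ has a projective model.
\end{proposition}

\begin{proof}
\emph{Step 1: finitely many charts.} Let $K$ be the residue field of $\Lambda_0$ and $\Omega$ an algebraic closure of $K$. By Lemma~\ref{lem:valuation} and \ref{P:limit}, every valuation ring $O\supseteq k$ of $\Omega$ contains a finitely generated $k$-algebra $B$ over which $\xi_\Omega$ extends. The valuation rings containing $B$ form an open subset of the Riemann--Zariski space of $\Omega/k$, which is quasi-compact \cite[Ch.~VI, Thm.~40]{ZS}. So there are finitely generated subalgebras $B_1,\dots,B_r\subseteq\Omega$ and $\eta_i\in\cY(B_i)$, with $(\eta_i)_\Omega\cong\xi_\Omega$, such that every $O$ contains some $B_i$.

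Choose a finite extension $K'\subseteq\Omega$ of $K$ which contains the $B_i$ and over which these isomorphisms are defined. By successively adjoining roots of monic lifts of irreducible polynomials, construct a finite free local $\Lambda_0$-algebra $\Lambda$ with residue field $K'$. Let $\fn$ be its maximal ideal.

\emph{Step 2: the reduced model.} For $1\leq i\leq r$, lift $n_i$ generators of $B_i$ to $\Lambda$. Choose also $n_0$ generators of a subalgebra of which $\Lambda$ is a localization. These elements define a morphism
\[\Spec(\Lambda)\to\textstyle\prod_{i=0}^r\bA^{n_i}\subseteq\prod_{i=0}^r\bP^{n_i}.\]
Its scheme-theoretic image $Q$ is irreducible with generic local ring $\Lambda$, and $\cO_Q$ is a subsheaf of the constant sheaf $\Lambda$. For $i\geq1$, let $Q_i\subseteq Q$ be the preimage of $\bA^{n_i}$. The projection maps $(Q_i)_\red$ to $\Spec(B_i)$.

The $Q_i$ cover $Q$. Indeed, a point $q$ of $Q_\red$ is the centre of some valuation ring $O$ of $\Omega$. If $O\supseteq B_i$, the morphism $\Spec(O)\to Q\to\bP^{n_i}$ factors through $\bA^{n_i}$, so $q\in Q_i$. Refining this cover and pulling back the $\eta_i$, we get a finite cover of $Q$ by nonempty affine open subschemes $V_\alpha$, and morphisms $g_\alpha\colon(V_\alpha)_\red\to\cY$ which restrict to $\xi_{K'}$.

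\emph{Step 3: thickening.} Let $\cO^+=\cO_Q+\fn$ inside the constant sheaf $\Lambda$. It is a quasi-coherent $\cO_Q$-algebra, and
\[\cO^+(V_\alpha)=\cO\bigl((V_\alpha)_\red\bigr)\times_{K'}\Lambda.\]
By \ref{P:limit}, $g_\alpha$ and $\xi_\Lambda$ glue to an object of $\cY(\cO^+(V_\alpha))$. As $\fn$ is nilpotent, $\cO^+$ is the filtered union of its coherent subalgebras $\cO'$. By \ref{P:limit} again, the finitely many objects just constructed are defined over a single $\cO'$. The scheme $P=\Spec_Q(\cO')$ is finite over $Q$ and homeomorphic to it. With the preimages of the $V_\alpha$, it is a projective model of $\xi_\Lambda$.
\end{proof}

\begin{theorem}\label{thm:models}
There is an injective homomorphism $C\to\Lambda_1\times\dots\times\Lambda_m$, with $\Lambda_j$ artinian local, such that each composite $\Spec(\Lambda_j)\to W\to\cY$ has a projective model.
\end{theorem}

\begin{proof}
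Let $0=\bigcap_j\mathfrak q_j$ be a primary decomposition in $C$, with $\mathfrak p_j$ the radical of $\mathfrak q_j$. Then $C$ embeds in the product of the artinian local rings $(C/\mathfrak q_j)_{\mathfrak p_j}$. Apply Proposition~\ref{prop:model} to each of them.
\end{proof}

\section{Weil restrictions of affine morphisms}

In this section $\cY$ is universally closed.

\begin{theorem}\label{thm:affine}
Let $A$ be a $k$-algebra and $Z$ an affine space of finite type over $\cY_A$, that is, $Z\to\cY_A$ is an affine morphism of finite type. Then $\Res(Z)$ is an affine $A$-scheme of finite type.
\end{theorem}

\begin{proof}
Write $Z\times_{\cY}W=\Spec(\cA)$, and let $x_1,\dots,x_r$ generate $\cA$ over $C\otimes A$. A section $s\in\Res(Z)(B)$ is determined by the elements $s(x_l)\in C\otimes B$.

\emph{Step 1: bounding the poles.} We show that there is a finite-dimensional $k$-subspace $E\subseteq C$ such that $s(x_l)\in E\otimes B$ for all $B$, $s$ and $l$. Let $C\to\Lambda$ be one of the homomorphisms of Theorem~\ref{thm:models}, with model $(P,U_i,f_i)$. Write $f_i^*Z=\Spec(\cA_i)$. The isomorphisms of Definition~\ref{def:model}(iii) give
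\[\Lambda\otimes_{\cO(U_i)}\cA_i\cong\Lambda\otimes_C\cA.\]
As $\Lambda$ is a localization of $\cO(U_i)$, there is $d_i\in\cO(U_i)$, invertible in $\Lambda$, such that all the $d_ix_l$ come from $\cA_i$. Now $s$ maps $\cA_i$ to $\cO(U_i)\otimes B$. So the image of $s(x_l)$ in $\Lambda\otimes B$ lies in $E_\Lambda\otimes B$, where
\[E_\Lambda=\textstyle\bigcap_id_i^{-1}\cO(U_i)\subseteq\Lambda.\]
The constant sheaf $\Lambda$ on $P$ is quasi-coherent, so it has a coherent subsheaf $\cD$ with $d_i^{-1}\in\cD(U_i)$ for all $i$. Then $E_\Lambda\subseteq\bigcap_i\cD(U_i)=H^0(P,\cD)$, which is finite-dimensional since $P$ is projective. Take for $E$ the preimage of $\prod_jE_{\Lambda_j}$ under the injection $C\to\prod_j\Lambda_j$.

\emph{Step 2: equations.} The functor $B\mapsto(E\otimes B)^r$ is represented by some $\bA^N_A$. By Step~1 and \eqref{eq:equalizer}, $\Res(Z)$ is its subfunctor defined by two conditions. First, the relations among the $x_l$ hold in $C\otimes B$. Second, the resulting element of $Z(C\otimes B)$ has equal pullbacks to $C_1\otimes B$. Both conditions are closed by Lemma~\ref{lem:closed}.
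\end{proof}

\begin{corollary}\label{cor:infinitesimal}
Let $A$ be a finitely generated $k$-algebra and $Z$ a separated space of finite type over $\cY_A$. Then $\Res(Z)$ satisfies conditions \textup{(d)} and \textup{(f)} of Theorem~\ref{thm:artin}.
\end{corollary}

\begin{proof}
Let $B$ be an $A$-algebra, $I\subseteq B$ an ideal of square zero and $s\in\Res(Z)(B/I)$. Since $Z$ is separated, $s\colon\cY_{B/I}\to Z_B$ is a closed immersion. Let $Z'\subseteq Z_B$ be its first infinitesimal neighbourhood. The pullback of $Z'$ to $W_B$ is a thickening of the affine scheme $W_{B/I}$, hence is affine \cite[Tag~05ZR]{Stacks}. So $Z'$ is affine and of finite type over $\cY_B$. By Theorem~\ref{thm:affine}, $\Res(Z')$ is an affine $B$-scheme of finite type.

For (d), let $B=\kappa$ be a field and $I=0$. Every lift of $s$ to $\kappa[\varepsilon]$ factors through $Z'$. So the tangent space of $\Res(Z)$ at $s$ is that of $\Res(Z')$.

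For (f), let $(s_n)\in\lim\Res(Z)(B_n)$. Take $B=\lim B_n$, $I=\ker(B\to B_1)$ and $s=s_1$. Every $s_n$ factors through $Z'$, and $\Res(Z')(B)=\lim\Res(Z')(B_n)$ because $\Res(Z')$ is affine.
\end{proof}

\section{Algebraization of formal sections}

In this section $\cY$ is universally closed, and $(R,\fm)$ is a complete noetherian local $k$-algebra with residue field finite over $k$. Put $R_n=R/\fm^{n+1}$. Let $Z$ be a separated space of finite type over $\cY_R$, and let $s=(s_n)\in\lim\Res(Z)(R_n)$.

\subsection{Descent of algebraicity}

For a $k$-algebra $D$ essentially of finite type, put
\[\wh D=\lim D\otimes R_n,\qquad D^z=\bigl(1+\fm(D\otimes R)\bigr)^{-1}(D\otimes R).\]
The ring $D^z$ is noetherian, $\fm D^z$ lies in its Jacobson radical, and $\wh D$ is its $\fm$-adic completion. So $D^z\to\wh D$ is faithfully flat.

\begin{lemma}\label{lem:completion}
Let $D\to D'$ be a homomorphism of $k$-algebras essentially of finite type.
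\begin{enumerate}
\item The map $\wh D\otimes_DD'\to\wh{D'}$ is injective.
\item If $D\to D'$ is injective, so are $\wh D\to\wh{D'}$ and $D^z\to D'^z$.
\item If $D\to D'$ is flat, so is $\wh D\to\wh{D'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $R_n$ are finite-dimensional over $k$. Choosing compatible bases, we get a set $I$ and isomorphisms $\lim N\otimes R_n\cong N^I$, natural in the $k$-vector space $N$. This gives (ii), as $D^z\subseteq\wh D$. For a finitely generated $D$-submodule $N\subseteq D'$ we have $D^I\otimes_DN=N^I\subseteq(D')^I$, since $D$ is noetherian. Passing to the filtered colimit over $N$ gives (i). For (iii), $\wh{D'}$ is the $\fm$-adic completion of the noetherian ring $\wh D\otimes_DD'$, which is flat over $\wh D$.
\end{proof}

Given $\Spec(D)\to\cY$, by \ref{P:bhatt} there is a unique $s_D\in Z(\wh D)$ inducing all the $s_n$. By uniqueness, $s_D$ is functorial in $\Spec(D)\to\cY$. By \ref{P:sheaf}, $Z(D^z)\subseteq Z(\wh D)$.

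\begin{definition}
The formal section $s$ is \emph{algebraic over $D$} if $s_D\in Z(D^z)$.
\end{definition}

This property passes from $D$ to any $D$-algebra essentially of finite type, and from finitely many rings to their product.

\begin{proposition}\label{prop:descent}
Let $D\to D'$ be injective. If $s$ is algebraic over $D'$, it is algebraic over $D$.
\end{proposition}

\begin{proof}
The ring $T=\wh D\otimes_{D^z}D'^z$ is a localization of $\wh D\otimes_DD'$ at elements which are invertible in $\wh{D'}$. By Lemma~\ref{lem:completion}(i), it embeds in $\wh{D'}$. Hence $s_D\in Z(\wh D)$ and $s_{D'}\in Z(D'^z)$ have the same image in $Z(T)$, by \ref{P:sheaf}.

Put $E=\wh D\otimes_{D^z}\wh D$. The two pullbacks of $s_D$ to $E$ therefore have the same image in $Z(E\otimes_{D^z}D'^z)$, namely that of $s_{D'}$. The map $E\to E\otimes_{D^z}D'^z$ is injective, because $E$ is flat over $D^z$ and $D^z\to D'^z$ is injective. So the two pullbacks are equal, and $s_D$ descends along the faithfully flat map $D^z\to\wh D$.
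\end{proof}

\subsection{Generic algebraicity}

\begin{proposition}\label{prop:generic}
If $\xi\in\cY(\Lambda)$ has a projective model, then $s$ is algebraic over $\Lambda$.
\end{proposition}

\begin{proof}
Let $(P,U_i,f_i)$ be a model. By \ref{P:limit}, there is a nonempty affine open subscheme $V=\Spec(D)$ of $\bigcap_iU_i$ on which every $f_i$ is isomorphic to $f=f_1|_V$. Fix such isomorphisms. It suffices to show that $s$ is algebraic over $D$. Let $Z_V=f^*Z$, an algebraic space over $V_R$. By \ref{P:nagata}, it is an open subspace of an algebraic space $\bar Z$ proper over $P_R$.

\emph{Step 1: closing up the graph.} Let $U=\Spec(D_U)$ be an affine open subscheme of $P$ with $V\subseteq U\subseteq U_i$ for some $i$. The morphism $f_i$ gives a section $s_{D_U}$. Restrict it to the open subscheme $\Spec(\wh{D_U}\otimes_{D_U}D)$ of $\Spec(\wh{D_U})$ lying over $V$. We obtain
\[\sigma_U\in Z_V\bigl(\wh{D_U}\otimes_{D_U}D\bigr).\]
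This ring embeds in $\wh D$ by Lemma~\ref{lem:completion}(i), and $\sigma_U$ induces $s_D$. By \ref{P:sheaf}, $\sigma_U$ is therefore independent of $i$ and compatible with shrinking $U$. Let
\[\Gamma_U\subseteq\bar Z\times_{P_R}\Spec(\wh{D_U})\]
be the scheme-theoretic image of $\sigma_U$. If $V\subseteq U'\subseteq U$, then $\wh{D_U}\to\wh{D_{U'}}$ is flat by Lemma~\ref{lem:completion}(iii). Scheme-theoretic images of quasi-compact morphisms commute with flat base change, so $\Gamma_{U'}$ is the pullback of $\Gamma_U$. For $U=V$, the subspace $\Gamma_V$ is the graph of $s_D$, since $\bar Z$ is separated.

\emph{Step 2: algebraizing the graph.} The intersections $U_i\cap U_j$ are affine and contain $V$. By Step~1, the reductions of the $\Gamma_{U_i}$ modulo $\fm^{n+1}$ glue to a closed subspace $\Gamma_n\subseteq\bar Z_{R_n}$. The $\Gamma_n$ are compatible, and over $V_{R_n}$ the space $\Gamma_n$ is the graph of $s_n$. As $\bar Z$ is proper over $R$, they come from a closed subspace $\Gamma\subseteq\bar Z$, by \ref{P:existence}.

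\emph{Step 3: the section.} The morphism $\Gamma'=\Gamma\times_{P_R}\Spec(D^z)\to\Spec(D^z)$ is proper, and it is an isomorphism modulo every power of $\fm$. The locus where it is not quasi-finite has closed image. This image avoids $V(\fm D^z)$, which contains all closed points, so it is empty. The morphism is therefore finite. It is a closed immersion by Nakayama's lemma, and its ideal lies in $\bigcap_n\fm^nD^z=0$. So it is an isomorphism.

The resulting morphism $\Spec(D^z)\to\bar Z$ sends all closed points into $Z_V$, hence factors through $Z_V$. It induces the $s_n$, so $s_D\in Z(D^z)$.
\end{proof}

\subsection{The existence theorem}

\begin{theorem}\label{thm:effective}
The formal section $s$ comes from a section of $Z\to\cY_R$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:models} and Proposition~\ref{prop:generic}, $s$ is algebraic over a ring $\prod_j\Lambda_j$ containing $C$. By Proposition~\ref{prop:descent}, $s_C\in Z(C^z)$. So $s_C$ comes from a section $\sigma$ of $Z$ over a principal open subscheme $N\subseteq W_R$, defined by an element $u\in1+\fm(C\otimes R)$.

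The morphism $N\to\cY_R$ is smooth, and its image contains the closed fibre. The complement of this image is closed, so its projection to $\Spec(R)$ is closed. This projection avoids the closed point, so it is empty. Thus $N\to\cY_R$ is a smooth covering.

The space $N\times_{\cY_R}N$ has an \'etale covering by the spectrum of $E=(C_1\otimes R)[1/u'u'']$, where $u',u''$ are the two pullbacks of $u$. By Lemma~\ref{lem:completion}(i) for $k\to C_1$, the ring $C_1\otimes R$ embeds in $\wh{C_1}$. So does $E$, since $u'u''$ is invertible in $\wh{C_1}$. Both pullbacks of $\sigma$ to $E$ induce $s_{C_1}$, so they are equal by \ref{P:sheaf}. Hence $\sigma$ descends to $\cY_R$. The descended section induces $s_n$, because $N$ contains $W_{R_n}$.
\end{proof}

\section{Representability}

\begin{theorem}\label{thm:main}
Let $\cY$ be an algebraic stack of finite type over a field $k$. The following conditions are equivalent:
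\begin{enumerate}
\item $\cY\to\Spec(k)$ is universally closed;
\item for every $k$-scheme $S$ and every separated space $Z$ locally of finite presentation over $\cY_S$, the functor $\Res(Z)$ is a separated algebraic space locally of finite presentation over $S$;
\item $\Res(Z)$ is an algebraic space for all $n$ and all open substacks $Z\subseteq\cY\times\bA^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Proposition~\ref{prop:open}(ii). Assume (i). To prove (ii), we may assume $S=\Spec(A)$.

A section of $Z$ over an affine $S$-scheme factors through a quasi-compact open substack $Z'\subseteq Z$. By Proposition~\ref{prop:open}(i), the $\Res(Z')$ therefore form an open cover of $\Res(Z)$. So we may assume that $Z$ is of finite presentation. It is then given by a separated algebraic space of finite presentation over $W_A$, with a descent datum. These data descend to a finitely generated subalgebra of $A$ \cite[Tags~07SK, 0851]{Stacks}, and $\Res$ commutes with base change. So we may assume that $A$ is finitely generated over $k$.

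We apply Theorem~\ref{thm:artin}. The diagonal is a closed immersion by Lemma~\ref{lem:closed}, which gives (a) and separatedness. Conditions (b) and (c) follow from \eqref{eq:equalizer}. Conditions (d) and (f) are Corollary~\ref{cor:infinitesimal}, and (e) is Theorem~\ref{thm:effective}.
\end{proof}

\begin{remark}\label{rem:sharp}
(i) The theorem does not extend to flat families of sources. Let $\Delta$ be the affine line with doubled origin. The morphism $\Delta\to\bA^1=\Spec(k[t])$ is \'etale and universally closed. The Weil restriction of $\Delta\sqcup\Delta$ along it sends $T$ to the set of pairs of locally constant functions $T\to\{0,1\}$ which agree where $t$ is invertible. The pair $(0,1)$ defines an open and closed subfunctor. This subfunctor is $\operatorname{Spf}k[[t]]$, which is not an algebraic space.

(ii) The target must be separated. Let $\cY$ be the projective line with doubled origin and $S=\bA^1$. The preimage in $\cY_S$ of the graph of $\bA^1\to\bP^1$ is a closed subscheme isomorphic to $\Delta$. Let $Z$ be two copies of $\cY_S$ glued along the complement of $\Delta$. Then $\Res(Z)$ is the functor of (i).

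(iii) The target must be representable: $B\Ga$ is universally closed, but in characteristic $0$ the stack of morphisms $B\Ga\to B\Gm$ is not algebraic \cite[\S1.2]{HLP}.
\end{remark}

\section{Attractors for algebraic groups}

Let $G$ be a group scheme of finite type over $k$, not necessarily affine, smooth or connected. Let $Y$ be a separated $G$-scheme of finite type. A \emph{$G$-space over $S$} is a separated algebraic space locally of finite presentation over the $k$-scheme $S$, with an action of $G_S$.

\begin{theorem}\label{thm:attractor}
The following conditions are equivalent:
\begin{enumerate}
\item $[Y/G]$ is universally closed over $k$;
\item for every $S$ and every $G$-space $X$ over $S$, the attractor $X^Y$ is a separated algebraic space locally of finite presentation over $S$;
\item $X^Y$ is an algebraic space for all $n$ and all $G$-stable open subschemes $X\subseteq Y\times\bA^n$, where $G$ acts trivially on $\bA^n$.
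\end{enumerate}
\end{theorem}

\begin{proof}
Put $\cY=[Y/G]$. For a $G$-space $X$, the stack $Z=[(Y_S\times_SX)/G_S]$ is a separated space locally of finite presentation over $\cY_S$, and $X^Y=\Res(Z)$. So (i) implies (ii) by Theorem~\ref{thm:main}. Clearly (ii) implies (iii).

Assume (iii). An open substack of $\cY\times\bA^n$ has the form $[X/G]$, with $X$ as in (iii). Its Weil restriction is the functor of pairs $(\varphi,a)\in X^Y\times\bA^n$ such that $\varphi(y)=(y,a)$ identically. This is a closed subfunctor, by Lemma~\ref{lem:closed} applied to an affine cover of $Y$. It is therefore an algebraic space, and Proposition~\ref{prop:open}(ii) gives (i).
\end{proof}

\begin{corollary}\label{cor:orbits}
The conditions of Theorem~\ref{thm:attractor} hold in each of the following cases:
\begin{enumerate}
\item $Y_{\bar k}$ has finitely many closed orbits;
\item more generally, some proper $\bar k$-scheme maps to $Y_{\bar k}$ with image meeting every closed orbit;
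\item $[Y/G]$ has a proper adequate moduli space.
\end{enumerate}
\end{corollary}

\begin{proof}
Every nonempty closed stable subset of $Y_{\bar k}$ contains a closed orbit, so Proposition~\ref{prop:criterion} gives (i) and (ii). The morphism to an adequate moduli space is universally closed \cite[Thm.~5.3.1]{Alper}, which gives (iii).
\end{proof}

Case (i) contains all toric and spherical varieties. Case (iii) contains the semistable loci of projective schemes under reductive groups, in every characteristic.

\begin{corollary}\label{cor:mono}
Assume that $[Y/G]$ is universally closed and that some $y\in Y(k)$ has a schematically dense orbit. For every $G$-space $X$, evaluation at $y$ is a monomorphism $X^Y\to X$. If $X$ is a scheme, so is $X^Y$.
\end{corollary}

\begin{proof}
The orbit morphism $G_T\to Y_T$ is schematically dominant for every $T$, since $T$ is flat over $k$. As $X$ is separated, an equivariant morphism $Y_T\to X_T$ is determined by its value at $y$. A monomorphism locally of finite type from an algebraic space to a scheme is separated and locally quasi-finite, so its source is a scheme \cite[Tag~03XX]{Stacks}.
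\end{proof}

\section{Algebraic monoids}

Let $M$ be a geometrically integral affine algebraic monoid over $k$. Its unit group $G$ is smooth, connected, and open and dense in $M$; it acts on $M$ by left multiplication. Over $\bar k$, we use three standard facts \cite[Ch.~3 and Cor.~6.10]{Putcha}: $M$ is a closed submonoid of some $\operatorname{End}(V)$; every nonempty closed subsemigroup contains an idempotent; and every idempotent lies in the closure of a maximal torus of $G$.

\subsection{Existence of attractors}

\begin{theorem}\label{thm:monoid}
The following conditions are equivalent:
\begin{enumerate}
\item $M_{\bar k}$ has a unique minimal left ideal;
\item $M_{\bar k}$ has a unique closed $G_{\bar k}$-orbit;
\item $[M/G]$ is universally closed;
\item $X^M$ is an algebraic space for every $G$-space $X$ over every $k$-scheme;
\item $X^M$ is an algebraic space for every quasi-affine $G$-scheme $X$ of finite type over $k$.
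\end{enumerate}
They hold if $M$ has a zero, if $M$ is commutative, or if $G$ is reductive.
\end{theorem}

\begin{proof}
Conditions (iii), (iv) and (v) are equivalent by Theorem~\ref{thm:attractor}, and (ii) implies (iii) by Corollary~\ref{cor:orbits}. For the rest we may assume $k=\bar k$.

A closed orbit is a left ideal, since $G$ is dense. It is minimal, since left ideals are $G$-stable. So (i) implies (ii). Conversely, let $L$ be the unique closed orbit. Right multiplication by $G$ permutes the closed orbits, so $LG=L$, and $LM\subseteq L$ by density. A left ideal containing $x$ contains $Lx\subseteq L$, hence contains $L$. This gives (i).

Assume (iii). Embed $M$ in $\operatorname{End}(V)$, let $r$ be the least rank of an element of $M$, and let $K\subseteq M$ be the reduced closed subscheme of elements of rank $r$. It is a two-sided ideal. Let $L$ be a closed orbit. As a left ideal it meets $K$, so it lies in $K$. As a closed subsemigroup it contains an idempotent $e$, and $L=Ge=Me$.

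For $x\in K$, the product $xe$ has rank $r$, so $\ker(x)$ is a complement of $eV$. Hence $\ker(x)$ is the graph of a linear map $u(x)\colon\ker(e)\to eV$. This defines a $G$-invariant morphism $u\colon K\to\Hom(\ker(e),eV)$. Let $f$ be one of its coordinates. The set $\{(x,t)\in K\times\bA^1\mid tf(x)=1\}$ is closed and $G$-stable. By (iii) its image in $\bA^1$ is closed; it avoids $0$, so it is finite. Thus $u$ takes finitely many values.

As $M$ is irreducible, $u(ex)=u(e)=0$ for all $x\in M$. So $ex$ vanishes on $\ker(e)$, and $ex=exe\in L$. If $L'$ is a closed orbit and $x\in L'$, then $ex\in L\cap L'$, so $L'=L$. This proves (ii).

Finally, let $L,L'$ be closed orbits. If $M$ has a zero, both contain it. If $M$ is commutative, both contain $LL'$. If $G$ is reductive, invariant functions separate closed orbits, and they are constant since $G$ is dense. In all three cases $L=L'$.
\end{proof}

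\begin{example}\label{ex:monoids}
Consider the three monoids of matrices
\[M_1=\left\{\begin{pmatrix}a&b\\0&a^2\end{pmatrix}\right\},\qquad
M_2=\left\{\begin{pmatrix}a&b\\0&1\end{pmatrix}\right\},\qquad
M_3=\left\{\begin{pmatrix}a&0\\b&1\end{pmatrix}\right\}.\]
The monoid $M_1$ has a zero, so its attractors exist. Its unit group has trivial centre, so it is not a Kempf monoid. In $M_2$ the line $a=0$ is the only closed orbit, so attractors exist although there is no zero. In the opposite monoid $M_3$, every point of the line $a=0$ is fixed. So $X^{M_3}$ is not representable for some quasi-affine $X$.
\end{example}

\subsection{The limit morphism}

\begin{proposition}\label{prop:limit}
Assume that the conditions of Theorem~\ref{thm:monoid} hold. Let $e\in M(k)$ be an idempotent in the closed orbit, and let $H\subseteq G$ be its stabilizer. For every $G$-space $X$ over $S$, the morphism
\[p\colon X^M\to X^H,\qquad\varphi\mapsto\varphi(e),\]
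is affine of finite presentation and has a section. If $X$ is of finite presentation over $S$, so is $X^M$.
\end{proposition}

Such an $e$ exists if $k=\bar k$. If $M$ has a zero, then $e=0$ and $H=G$.

\begin{proof}
The closed subscheme $Me=\{x\mid xe=x\}$ is a retract of $M$, so it is geometrically reduced. It is therefore the closed orbit $G/H$, and $X^{Me}=X^H$. This is a closed subspace of $X$ by Lemma~\ref{lem:closed}. Composition with $M\to Me$, $x\mapsto xe$, is a section of $p$. Since $X^M$ and $X^H$ are locally of finite presentation over $S$, it remains to show that $p$ is affine. We may assume that $k=\bar k$ and that $S$ is affine.

The idempotent $e$ lies in the closure of a torus. This closure is $\Spec(k[N])$ for a finitely generated monoid of characters $N$, and $e$ corresponds to a face of $N$. By \cite[Lem.~3.10]{Survey}, this face is the zero set of a morphism $N\to\NN$. We obtain a morphism of monoids $\lambda\colon\bA^1\to M$ with $\lambda(0)=e$.

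The monoid $\bA^1$ acts on $E=X^M$ by $(t\cdot\varphi)(x)=\varphi(x\lambda(t))$. Let $E^+$ be the attractor of $\bA^1$ for the resulting action of $\Gm$. As $E$ is separated, $E^+\to E$ is a monomorphism. The action of $\bA^1$ gives it a section, so $E^+=E$. By separatedness again, $\varphi$ is fixed by $\Gm$ if and only if $0\cdot\varphi=\varphi$, that is, if $\varphi$ factors through $M\to Me$. So $E^{\Gm}=X^H$, and $p$ is the limit morphism $E^+\to E^{\Gm}$. This morphism is affine for every separated algebraic space $E$ locally of finite presentation over $S$, by \cite[Thms.~6.8 and~6.11]{Survey}; see also \cite{Drinfeld,Richarz}.
\end{proof}

\subsection{Smoothness}

In this subsection $k$ is algebraically closed. For a rational $G$-module $V$ and a simple module $L$, let $[V:L]$ be the supremum of the multiplicities of $L$ as a composition factor of the finite-dimensional submodules of $V$. The group $G$ acts on $k[G]$ and $k[M]$ by right translation. The following lemma is closely related to Donkin's theorem on projective modules \cite{Donkin}.

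\begin{lemma}\label{lem:multiplicity}
If $G$ is not linearly reductive, then $[k[G]:L]=\infty$ for every simple module $L$.
\end{lemma}

\begin{proof}
Let $I$ be the injective hull of the dual module $L^*$. Let $U\subseteq G$ be a unipotent subgroup scheme with $G/U$ affine. Then $I$ is an injective $U$-module \cite[I.4.12, I.5.13]{Jantzen}, hence a direct sum of copies of $k[U]$. In characteristic $0$, take for $U$ the unipotent radical, which is nontrivial. In positive characteristic, $G$ is not a torus, so it contains $\Ga$; take for $U$ the Frobenius kernels of $\Ga$, which are finite of unbounded order. In both cases $\dim I=\infty$.

Let $N\subseteq I$ be a nonzero finite-dimensional submodule. Then $N^*$ has simple head $L$. By induction on the length, $\dim\Hom_G(N^*,V)\leq[V:L]$ for every finite-dimensional $V$, hence for every $V$. By Frobenius reciprocity, $\Hom_G(N^*,k[G])$ has dimension $\dim N$, which is arbitrarily large.
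\end{proof}

\begin{theorem}\label{thm:smooth}
Assume that $M$ has a zero $0_M\neq1$. The following conditions are equivalent:
\begin{enumerate}
\item $G$ is linearly reductive;
\item $p\colon X^M\to X^G$ is smooth for every smooth $G$-variety $X$;
\item $p\colon X^M\to X^G$ is flat for every action of $G$ on an affine space $X=\bA^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is \cite[Thm.~1.5]{JS1}, and (ii) implies (iii). Assume that $G$ is not linearly reductive. We construct an action contradicting (iii).

\emph{Step 1: a numerical invariant.} Let $V$ be a finite-dimensional $G$-module. Its attractor $V^M$ is the linear subspace of vectors whose orbit map extends to $M$. It is the largest submodule on which the action extends to $M$. Put
\[\delta(V)=\dim\{v\in V^M\mid0_M\cdot v=0\}.\]
The function $\delta$ is additive on direct sums. It is also additive on exact sequences of $M$-modules, since $0_M$ acts as an idempotent. If $V\subseteq k[G]$, then $V^M=V\cap k[M]$, as one sees by evaluating orbit maps at $1$.

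\emph{Step 2: a jump.} The ideal of $0_M$ in $k[M]$ is a nonzero $M$-module on which $0_M$ acts by zero. Let $L$ be a simple submodule of it, so that $\delta(L)=\dim L>0$. As in the proof of Proposition~\ref{prop:limit}, there is a morphism of monoids $\lambda\colon\bA^1\to M$ with $\lambda(0)=0_M$. It defines an $\NN$-grading of $k[M]$ whose part of degree $0$ is $k$. So the graded pieces are finite-dimensional, and $[k[M]:L]<\infty$.

By Lemma~\ref{lem:multiplicity}, there is a finite-dimensional submodule $V\subseteq k[G]$ with $[V:L]>[k[M]:L]$. Then $L$ is a composition factor of $V/V^M$. Writing $\mathrm{ss}$ for semisimplification, Step~1 gives
\[\delta(V^{\mathrm{ss}})=\delta\bigl((V^M)^{\mathrm{ss}}\bigr)+\delta\bigl((V/V^M)^{\mathrm{ss}}\bigr)\geq\delta(V)+\dim L>\delta(V).\]

\emph{Step 3: the action.} Conjugate the representation $V$ by a cocharacter of $\mathrm{GL}(V)$ adapted to a composition series. This gives an algebraic family of representations $(\rho_t)_{t\in\bA^1}$ with $\rho_t\cong V$ for $t\neq0$ and $\rho_0\cong V^{\mathrm{ss}}$. Let $G$ act on $X=V\times\bA^1$ by $g\cdot(v,t)=(\rho_t(g)v,t)$.

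The line $0\times\bA^1$ lies in $X^G$. The second component of an equivariant morphism $M\to X$ is constant, so the fibre of $p$ over $(0,t)$ is a vector space of dimension $\delta(\rho_t)$. This dimension is strictly larger at $t=0$ than at the other points. So $p$ is not flat.
\end{proof}

\begin{example}\label{ex:GL2}
Let $k$ have characteristic $3$, and let $M$ be the monoid of $2\times2$ matrices, so that $G=\mathrm{GL}_2$. Let $V=\operatorname{Sym}^3(k^2)\otimes\det^{-1}$. The vectors $x^3,y^3$ have weights $(2,-1),(-1,2)$ and span a simple submodule, with quotient $k^2$. The submodule $V^M$ is spanned by weight vectors with nonnegative weights, so by some of $x^2y$ and $xy^2$. Each of these generates a submodule containing $x^3$ or $y^3$. Hence $V^M=0$, whereas $(V^{\mathrm{ss}})^M=k^2$.

Step~3 above gives an action on $X=\bA^5$. The centre acts on $V$ with weight $1$, so $X^G=\bA^1$. Thus $X$ and $X^G$ are smooth, while the underlying variety of $X^M$ is the union of a line and a plane meeting in a point.
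\end{example}

\section{List of generalizations}

\begin{enumerate}[label=(\arabic*),nosep,leftmargin=*]
\item For sources of finite type over a field and separated representable targets, Theorem~\ref{thm:main} replaces properness \cite{Artin,Olsson,HR}, the existence of a proper good moduli space \cite{AHR} and formal properness \cite{HLP} by universal closedness, which is necessary.
\item Over a base defined over a field, the representability of the attractors of finitely generated magnets \cite[Cor.~6.12]{Survey} extends from diagonalizable groups to all algebraic groups, and from affine toric schemes to all schemes with finitely many closed orbits (Corollary~\ref{cor:orbits}). The proof uses no fixed-point-reflecting atlas.
\item For separated targets locally of finite presentation, \cite[Thm.~1.1]{JS1} and \cite[Thm.~1.1]{JS2} extend to every monoid with a unique minimal left ideal, and to no other geometrically integral affine monoid (Theorem~\ref{thm:monoid}, Proposition~\ref{prop:limit}).
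\item The smoothness of the limit morphism in \cite[Thm.~1.5]{JS1} extends to no monoid with zero whose unit group is not linearly reductive (Theorem~\ref{thm:smooth}).
\end{enumerate}

\end{document}
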